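# Pansu pullback by ordinary convolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleiner, Müller and Xie proved that Pansu pullback by a Sobolev map between Carnot groups commutes with the exterior derivative, under a condition on weights. They deduced that nondegenerate Sobolev maps between products split. Their proof mollifies the map by a nonlinear centre of mass. We show that ordinary convolution suffices in every step, after one explicit change of coordinates. This gives short proofs of their approximation, pullback and product rigidity theorems, with no additional hypotheses.

## 1. Introduction

### Notation

Let $G,H$ be Carnot groups with Lie algebras $\mathfrak g=\bigoplus_j V_j$ and $\mathfrak h$. In both groups, $\delta_r$ denotes dilation, $\ell_x$ left translation, and $d_{cc}$ the Carnot–Carathéodory distance. Put $N=\dim G$ and $\nu=\sum_j j\dim V_j$. Balls are closed, and $B=B(e,1)\subset G$. We integrate against Haar measure, which is bi-invariant.

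We identify tangent spaces with Lie algebras by left translation. The derivative of a smooth map $h$ is then a linear map $Dh(x):\mathfrak g\to\mathfrak h$, and left translations have derivative $\mathrm{id}$. A homomorphism and its derivative are denoted by the same letter. A homomorphism is *graded* if it commutes with dilations.

A left-invariant form $\alpha$ has *weight* $a$ if $\delta_r^*\alpha=r^a\alpha$. Weights are nonnegative, and volume forms on $G$ have weight $\nu$. Every form $\omega$ is a combination of such forms with function coefficients. We write $w(\omega)$ for the least weight that occurs, with $w(0)=+\infty$. In the notation of [KMX1], $w=-\mathrm{wt}$.

Let $U\subset G$ be open. A measurable map $f:U\to H$ belongs to $W^{1,p}_{\rm loc}$ if there is $g\in L^p_{\rm loc}(U)$ such that every function $d_{cc}(y,f(\cdot))$, $y\in H$, lies in the horizontal Sobolev space $W^{1,p}_{\rm loc}(U)$ and has horizontal gradient bounded a.e. by $g$. We may take $g\ge1$ and $p<\infty$. For $B(x,\rho)\subset U$ put

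$$
R_\rho(x)=\Big(\frac1{|B(x,\rho)|}\int_{B(x,\rho)}g^p\Big)^{1/p}\ge 1,
\qquad
f_{x,\rho}(z)=\delta_{1/\rho}\big(f(x)^{-1}f(x\,\delta_\rho z)\big).
$$

For $p>\nu$ we use two classical facts, both also quoted in [KMX1].

**(M) Morrey's inequality.** The map $f$ has a continuous representative, and
$$d_{cc}(f(x),f(x'))\le C\rho R_\rho(x)\qquad\text{for }x'\in B(x,\rho)\subset U.$$
This is the scalar inequality [GN, Theorem 1.11] applied to the functions $d_{cc}(y,f(\cdot))$.

**(P) Pansu differentiability** [P, V1]. For a.e. $x$, the maps $f_{x,\rho}$ converge locally uniformly as $\rho\to0$ to a graded homomorphism $D_Pf(x)$.

Fact (P) allows one to define the *Pansu pullback* $f_P^*\omega(x)=D_Pf(x)^*\,\omega(f(x))$.

### The theorems

In Theorems 1 and 2, $f:U\to U'$ is a $W^{1,p}_{\rm loc}$ map between open subsets of $G$ and $H$, with $p>\nu$. We put $U_\rho=\{x:B(x,\rho)\subset U\}$. These sets are open, and they contain any given compact subset of $U$ when $\rho$ is small.

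**Theorem 1 (approximation).** *There are smooth maps $f_\rho:U_\rho\to H$, converging locally uniformly to $f$ as $\rho\to 0$, with the following property. Let $\omega$ be a continuous $k$-form on $U'$ and $\eta$ a continuous, compactly supported $(N-k)$-form on $U$. If $w(\omega)+w(\eta)\ge\nu$, then*
$$
f_\rho^*\omega\wedge\eta\longrightarrow f_P^*\omega\wedge\eta\quad\text{in }L^{p/\nu},\text{ and hence in }L^1.
$$

**Theorem 2 (pullback).** *Let $\omega$ be a continuous $k$-form on $U'$ whose distributional derivative $d\omega$ is continuous. Let $\eta$ be a smooth, compactly supported $(N-k-1)$-form on $U$. If $w(\omega)+w(d\eta)\ge\nu$ and $w(d\omega)+w(\eta)\ge\nu$, then*
$$
\int_U f_P^*d\omega\wedge\eta+(-1)^k\int_U f_P^*\omega\wedge d\eta=0. \tag{1}
$$
*In particular, let $\omega$ and $\zeta$ be smooth closed forms on $U'$ and $U$, with degrees adding to $N-1$ and $w(\omega)+w(\zeta)\ge\nu-1$. Then*
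$$
\int_U f_P^*\omega\wedge d\psi\wedge\zeta=0\qquad\text{for all }\psi\in C_c^\infty(U). \tag{2}
$$

**Theorem 3 (product rigidity).** *Let $G=\prod_{i=1}^nG_i$ and $H=\prod_{j=1}^{n'}H_j$, where each factor is a nonabelian Carnot group that is not a nontrivial product of Carnot groups. Let $U=\prod_i U_i$, with each $U_i\subset G_i$ open and connected. Suppose that $f\in W^{1,p}_{\rm loc}(U,H)$, $p>\nu$, and that $D_Pf$ is an isomorphism a.e. Then $n=n'$, and there is a permutation $j\mapsto i(j)$ such that the $j$-th component of $f(x)$ depends only on $x_{i(j)}$.*

Quasiconformal homeomorphisms satisfy the hypotheses on $f$ in Theorem 3 [P, HK].

### Previous proofs

The Euclidean case of (1) is due to Reshetnyak [R]. Dairbekov [D] and Vodopyanov [V2] proved special cases for the Heisenberg group and for step-two groups. Theorems 1–3 are due to Kleiner, Müller and Xie [KMX1], with $L^1$ convergence in Theorem 1. Their sequel [KMX2] gives stronger convergence and lower exponents. For smooth contact maps, Lo Biundo and Tripaldi [LT] recently gave a direct proof of related commutation identities.

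To my knowledge, the existing proofs for Sobolev maps in arbitrary step all use the Buser–Karcher centre of mass [BK]. As explained in [KMX1], averaging in exponential coordinates produces uncontrolled errors. The average of a measure $\mu$ is therefore defined there as the solution $c$ of the nonlinear equation $\int\log(c^{-1}y)\,d\mu(y)=0$. The proof in [KMX1, §§5–6] then requires:

1. existence, uniqueness, equivariance and quantitative estimates for this solution;
2. uniform derivative bounds for the mollified map, through the implicit function theorem;
3. a compactness argument that turns uniform convergence of maps into smooth convergence of their mollifications;
4. the Hardy–Littlewood maximal theorem, to dominate the integrands.

### What is new

The proof below needs none of these four ingredients. Linear averaging works in coordinates where left translations are affine and dilations are linear, and the formula
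$$\Phi(y)=\frac{d}{dt}\Big|_{t=1}\delta_t(y)\,y^{-1}$$
gives such coordinates on every Carnot group. The mollifier is then a linear convolution operator, so there is no equation to solve. Items 2 and 3 reduce to the boundedness of finitely many linear functionals. Fubini's theorem and uniform integrability replace item 4.

It is classical that an invertible derivation yields a left-invariant affine structure; see Scheuneman [S] and the survey [B]. The contribution here is to use this structure for mollification. The blow-up, the weight count and the use of Stokes' theorem follow [KMX1], but no result of that paper is assumed.

Sections 2–4 prove Theorems 1 and 2, and Section 5 deduces Theorem 3. Section 6 shows that the same argument handles the exponents of [KMX2]. We do not treat the extension to equiregular manifolds sketched in the appendix of [KMX1].

## 2. Affine coordinates

**Lemma 4.** *Every Carnot group can be given a vector space structure, compatible with its smooth structure and with origin $e$, in such a way that all left translations are affine and all graded homomorphisms are linear. In particular, dilations are linear.*

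*Proof.* The curve $t\mapsto\delta_t(y)y^{-1}$ passes through $e$ at $t=1$, so the formula above defines a map $\Phi:H\to\mathfrak h$ with $\Phi(e)=0$. Define $\Phi$ in the same way on every Carnot group. For a graded homomorphism $L$, differentiate the identities
$$
\delta_t(yz)(yz)^{-1}=\big(\delta_t(y)y^{-1}\big)\cdot y\big(\delta_t(z)z^{-1}\big)y^{-1},
\qquad
\delta_t(Ly)(Ly)^{-1}=L\big(\delta_t(y)y^{-1}\big)
$$
at $t=1$. This gives
$$
\Phi(yz)=\Phi(y)+\mathrm{Ad}_y\Phi(z),\qquad \Phi(Ly)=L\,\Phi(y). \tag{3}
$$

Write $Y=\sum_jY_j\in\mathfrak h$ according to the layers. The standard formula for the derivative of $\exp$ gives
$$
\Phi(\exp Y)=\sum_{s\ge0}\frac{(\operatorname{ad}Y)^s}{(s+1)!}\Big(\sum_j jY_j\Big).
$$
The $j$-th component of this finite sum is $jY_j$ plus a polynomial in $Y_1,\dots,Y_{j-1}$. Hence $\Phi\circ\exp$ has a polynomial inverse, and $\Phi$ is a diffeomorphism. Use $\Phi$ to transport the vector space structure of the Lie algebra to the group. The lemma then follows from (3). ∎

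In step at most two, $\Phi(\exp Y)=Y_1+2Y_2$, so we recover the linear structure of exponential coordinates. In step three,
$$\Phi(\exp Y)=Y_1+2Y_2+3Y_3+\tfrac12[Y_1,Y_2].$$
The last term compensates for the Baker–Campbell–Hausdorff term that makes left translations nonaffine in exponential coordinates.

From now on, $G$ and $H$ carry these vector space structures. Integrals of group-valued functions are ordinary vector-valued integrals.

## 3. Convolution

Fix a smooth function $\varphi\ge0$, compactly supported in the interior of $B$, with
$$\int\varphi(z)\,dz=1,\qquad \int z\,\varphi(z)\,dz=e.$$
For example, take the density of a smooth probability measure supported near $e$ and invariant under $z\mapsto-z$. For $x\in U_\rho$ define
$$
f_\rho(x)=\int f(x\,\delta_\rho z)\,\varphi(z)\,dz
=\rho^{-\nu}\int f(y)\,\varphi\big(\delta_{1/\rho}(x^{-1}y)\big)\,dy. \tag{4}
$$
The second expression shows that $f_\rho$ is smooth. The first shows that $f_\rho\to f$ locally uniformly when $f$ is continuous.

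For $h\in L^1(B,H)$, formula (4) with $\rho=1$ defines a smooth map $h_1$ near $e$. Put
$$T(h)=Dh_1(e)\in\operatorname{Hom}(\mathfrak g,\mathfrak h).$$

**Lemma 5.**

- (a) *$T$ is continuous on $L^1(B,H)$ and bounded on bounded sets.*
- (b) *$T(\ell_y\circ h)=T(h)$ and $T(\delta_r\circ h)=\delta_r\,T(h)$.*
- (c) *$T(L)=L$ for every graded homomorphism $L:G\to H$.*
- (d) *$Df_\rho(x)=\delta_\rho\,T(f_{x,\rho})\,\delta_\rho^{-1}$ for $x\in U_\rho$.*

*Proof.* (a) We have $h_1(x)=\int_Bh(y)\varphi(x^{-1}y)\,dy$. So the value and the first derivatives at $e$ of the vector-valued function $h_1$ are integrals of $h$ against fixed bounded kernels. The map $T(h)$ is obtained from these derivatives by left translation by $h_1(e)^{-1}$. It is therefore an everywhere defined continuous function of finitely many bounded linear functionals of $h$.

(b) Averaging commutes with affine maps, so $(\ell_y\circ h)_1=\ell_y\circ h_1$ and $(\delta_r\circ h)_1=\delta_r\circ h_1$.

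(c) Since $L\circ\ell_x$ is affine, $L_1(x)=(L\circ\ell_x)\big(\int z\,\varphi(z)\,dz\big)=L(x)$.

(d) By (4), near $e$ we have
$$
f_\rho\circ\ell_x\circ\delta_\rho=(f\circ\ell_x\circ\delta_\rho)_1=(\ell_{f(x)}\circ\delta_\rho\circ f_{x,\rho})_1 .
$$
Differentiate at $e$ and use (b). ∎

## 4. The approximation and pullback theorems

### Proof of Theorem 1

Let $K=\operatorname{supp}\eta$. We consider only $\rho$ so small that $f_\rho(K)\subset U'$ and the balls $B(x,\rho)$, $x\in K$, lie in a fixed compact set $K'\subset U$. Constants $C$ are independent of $\rho$ and of $x\in K$.

Expand $\omega$ and $\eta$ in homogeneous left-invariant forms. The coefficients of $\eta$ are bounded. For each coefficient $u$ of $\omega$, we have $u\circ f_\rho\to u\circ f$ uniformly on $K$. It therefore suffices to prove
$$
f_\rho^*\alpha\wedge\beta\to f_P^*\alpha\wedge\beta\quad\text{in }L^{p/\nu}(K) \tag{5}
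$$
for left-invariant forms $\alpha,\beta$ of degrees $k,N-k$ and weights $a,b$ with $a+b\ge\nu$.

For every linear map $A:\mathfrak g\to\mathfrak h$,
$$
(\delta_\rho A\,\delta_\rho^{-1})^*\alpha\wedge\beta=\rho^{a+b-\nu}\,A^*\alpha\wedge\beta. \tag{6}
$$
Indeed, $\delta_\rho^*$ sends the left side to $\rho^{a+b}A^*\alpha\wedge\beta$, and it multiplies $N$-forms by $\rho^\nu$.

*Pointwise convergence.* Put $A_\rho=T(f_{x,\rho})$ and $A_0=D_Pf(x)$. By (P) and Lemma 5(a),(c), we have $A_\rho\to A_0$ for a.e. $x$. Since $A_0$ commutes with dilations, Lemma 5(d) and (6) give
$$
(f_\rho^*\alpha-f_P^*\alpha)\wedge\beta=\rho^{a+b-\nu}\,(A_\rho^*\alpha-A_0^*\alpha)\wedge\beta\longrightarrow0\quad\text{a.e.}
$$

*A pointwise bound.* Write $R=R_\rho(x)$. By (M), the map $\delta_{1/R}\circ f_{x,\rho}$ sends $B$ into a fixed compact set. By Lemma 5(a),(b), $\|\delta_{1/R}A_\rho\|\le C$, and so $|A_\rho^*\alpha|\le CR^a$. Also,
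$$(\rho R)^p\le C\rho^{p-\nu}\int_{K'}g^p\le C.$$
Using Lemma 5(d), (6) and $R\ge1$, we obtain
$$
|f_\rho^*\alpha\wedge\beta|\le C\rho^{a+b-\nu}R^a=C(\rho R)^{a+b-\nu}R^{\nu-b}\le CR^{\nu}. \tag{7}
$$

*Uniform integrability.* For measurable $E\subset K$, Fubini's theorem gives
$$
\int_ER_\rho^p=\frac1{|B|}\int_B\Big(\int_{E\cdot\delta_\rho z}g^p\Big)\,dz. \tag{8}
$$
Each right translate $E\cdot\delta_\rho z$ lies in $K'$ and has measure $|E|$. Thus (8) tends to $0$ with $|E|$, uniformly in $\rho$. By (7), the functions $|f_\rho^*\alpha\wedge\beta|^{p/\nu}$ are uniformly integrable on $K$. Vitali's convergence theorem gives (5). ∎

### Proof of Theorem 2

For fixed small $\rho$, the map $f_\rho$ sends a neighbourhood of $\operatorname{supp}\eta$ smoothly into $U'$, and
$$
\int f_\rho^*d\omega\wedge\eta+(-1)^k\int f_\rho^*\omega\wedge d\eta=0 .
$$
For smooth $\omega$ this is Stokes' theorem, which needs no condition on weights. The general case follows, with $\rho$ still fixed, by Euclidean mollification of $\omega$, which approximates both $\omega$ and $d\omega$ locally uniformly.

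Let $\rho\to0$ and apply Theorem 1 to each term. This proves (1). For (2), take $\eta=\psi\zeta$. Then $d\eta=d\psi\wedge\zeta$, so $w(d\eta)\ge w(\zeta)+1$. ∎

## 5. Proof of Theorem 3

The statement of Step 1 is due to Xie [X]. The test forms in Step 2 are those of [KMX1], where the idea is credited to M. Bonk.

**Step 1. Every graded isomorphism $\mathfrak g\to\mathfrak h$ maps the factors $\mathfrak g_i$ bijectively onto the factors $\mathfrak h_j$.**

Use the isomorphism to identify $\mathfrak g$ with $\mathfrak h$. No nonzero vector in $V_1\cap\mathfrak g_i$ is central, since it would span an abelian direct factor of $\mathfrak g_i$. Hence, for $X\in V_1$,
$$X\in\mathfrak g_i\iff[X,\mathfrak g]\subset\mathfrak g_i.$$

Let $X\in V_1\cap\mathfrak g_i$, and let $X^j$ be its $\mathfrak h_j$-component. Then $[X^j,\mathfrak g]=[X,\mathfrak h_j]\subset\mathfrak g_i$, so $X^j\in\mathfrak g_i$. Since $V_1\cap\mathfrak g_i$ generates $\mathfrak g_i$, it follows that $\mathfrak g_i=\bigoplus_j(\mathfrak g_i\cap\mathfrak h_j)$.

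By indecomposability, $\mathfrak g_i\subset\mathfrak h_j$ for some $j$. By symmetry, $\mathfrak h_j$ lies in a single factor of $\mathfrak g$, so $\mathfrak g_i=\mathfrak h_j$. In particular, $n=n'$.

The remaining steps use the following observation.

> $(*)$ Suppose $u\in L^1_{\rm loc}(U)$ satisfies $Xu=0$ distributionally for all $X\in V_1\cap\mathfrak g_k$ and all $k\ne i$. Then $u$ agrees a.e. with a function of $x_i$.

Indeed, taking brackets gives $Xu=0$ for all $X\in\bigoplus_{k\neq i}\mathfrak g_k$, and $\prod_{k\ne i}U_k$ is connected.

**Step 2. The bijection induced by $D_Pf(x)$ is a.e. constant.**

Let $\tau_i$ and $\tau_j'$ be left-invariant volume forms of $G_i$ and $H_j$, regarded as closed forms on $G$ and $H$. Put $\mathrm{vol}=\bigwedge_i\tau_i$.

Fix $j$. By Step 1, the sets $E_i=\{x:D_Pf(x)\,\mathfrak g_i=\mathfrak h_j\}$ partition $U$ up to a null set. Thus
$$f_P^*\tau_j'=\sum_{i:\,G_i\cong H_j}a_i\tau_i,$$
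where $a_i\ne0$ precisely on $E_i$, up to null sets. Each $a_i$ is locally integrable, by Theorem 1 with $\eta=\psi\bigwedge_{l\ne i}\tau_l$.

Suppose $|E_i|>0$, so that $\tau_j'$ and $\tau_i$ have the same degree and weight. For $k\ne i$ and $X\in V_1\cap\mathfrak g_k$, put
$$\zeta=\iota_X\tau_k\wedge\bigwedge_{l\ne i,k}\tau_l .$$
This form is closed, because $d\iota_X\tau_k=\mathcal L_X\tau_k=0$ by bi-invariance. The degrees of $\tau_j'$ and $\zeta$ add to $N-1$, and their weights add to $\nu-1$. Moreover, $\tau_l\wedge\zeta=0$ for every $l\neq i$; for $l=k$ this uses $\dim G_k\ge2$. So (2) gives
$$
0=\int_U f_P^*\tau_j'\wedge d\psi\wedge\zeta=\pm\int_U a_i\,(X\psi)\,\mathrm{vol}\qquad\text{for all }\psi\in C_c^\infty(U).
$$

By $(*)$, the function $a_i$ depends only on $x_i$. Hence $E_i$ has the form $\{x\in U:x_i\in S_i\}$ up to a null set. Two such sets of positive measure, with different indices, would meet in positive measure. Therefore a single set $E_{i(j)}$ has full measure. By Step 1, $j\mapsto i(j)$ is a permutation.

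**Step 3. The map splits.**

Let $u$ be a smooth function on $H_j$, regarded as a $0$-form on $H$. Let $X\in V_1\cap\mathfrak g_k$ with $k\ne i(j)$, and put $\eta=\psi\,\iota_X\mathrm{vol}$. Then $w(du)\ge1$, $w(\eta)\ge\nu-1$ and $d\eta=(X\psi)\,\mathrm{vol}$, so Theorem 2 applies with $\omega=u$. By Step 2,
$$f_P^*du\wedge\eta=\psi\;du(D_Pf\,X)\,\mathrm{vol}=0\quad\text{a.e.}$$
Hence (1) says that $X(u\circ f)=0$ distributionally. By $(*)$ and continuity, $u\circ f$ depends only on $x_{i(j)}$. Letting $u$ range over the coordinates of $H_j$ completes the proof. ∎

## 6. Supplement: lower exponents

To treat $p\le\nu$, the paper [KMX2] extends the centre of mass to measures with finite moments. We need no such extension, because Lemma 5 already holds on $L^1$.

Let $H$ have step $m$, let $\nu\ge2$, and suppose that $1\le p\le\nu$ and $\frac1p\le\frac1m+\frac1\nu$. For $f\in W^{1,p}_{\rm loc}(U,H)$, facts (M) and (P) are replaced by the Sobolev–Poincaré inequality and Vodopyanov's differentiability theorem; see [V1] and [KMX2, §2.3 and Appendix A].

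**(M′)** If $B(x,\rho)\subset U$, there is $y\in H$ with $\int_B d_{cc}(y,f_{x,\rho}(z))^m\,dz\le CR_\rho(x)^m$.

**(P′)** For a.e. $x$ there is a graded homomorphism $D_Pf(x)$ with $\int_B d_{cc}\big(f_{x,\rho}(z),D_Pf(x)z\big)^m\,dz\to0$.

**Proposition 6** (cf. [KMX2, Theorem 1.3]). *Let $\omega$ be a $k$-form on $H$ with bounded continuous coefficients, all of whose components have weight $a$, where $1\le a\le p$. Let $\beta$ be a left-invariant $(N-k)$-form with $a+w(\beta)\ge\nu$. Then the maps (4) satisfy $f_\rho^*\omega\wedge\beta\to f_P^*\omega\wedge\beta$ in $L^{p/a}_{\rm loc}(U)$.*

*Proof.* The dilation $\delta_r$ is diagonalizable on the vector space $H$, with eigenvalues $r,\dots,r^m$. So any norm on $H$ satisfies $|y|\le C(1+d_{cc}(e,y)^m)$. By (M′), $f$ is locally integrable as a vector-valued function. Hence (4) is defined, and $f_\rho\to f$ at Lebesgue points.

By (P′), for a.e. $x$ the maps $f_{x,\rho}$ converge to $D_Pf(x)$ in measure on $B$. The bound on $|y|$ and Vitali's theorem upgrade this to convergence in $L^1(B,H)$. As in Section 4, it follows that $f_\rho^*\omega\wedge\beta\to f_P^*\omega\wedge\beta$ a.e.

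With $y$ from (M′) and $R=R_\rho(x)$, the maps $\delta_{1/R}\circ\ell_{y^{-1}}\circ f_{x,\rho}$ are bounded in $L^1(B,H)$. Lemma 5 and (6) then give $|f_\rho^*\omega\wedge\beta|\le CR^a$ for $\rho\le1$. Now (8) and Vitali's theorem finish the proof. ∎

## References

[B] D. Burde, *Left-symmetric algebras, or pre-Lie algebras in geometry and physics*, Cent. Eur. J. Math. 4 (2006), 323–357.

[BK] P. Buser and H. Karcher, *Gromov's almost flat manifolds*, Astérisque 81 (1981).

[D] N. S. Dairbekov, *The morphism property for mappings with bounded distortion on the Heisenberg group*, Siberian Math. J. 40 (1999).

[GN] N. Garofalo and D.-M. Nhieu, *Isoperimetric and Sobolev inequalities for Carnot–Carathéodory spaces and the existence of minimal surfaces*, Comm. Pure Appl. Math. 49 (1996), 1081–1144.

[HK] J. Heinonen and P. Koskela, *Quasiconformal maps in metric spaces with controlled geometry*, Acta Math. 181 (1998), 1–61.

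[KMX1] B. Kleiner, S. Müller and X. Xie, *Pansu pullback and rigidity of mappings between Carnot groups*, arXiv:2004.09271.

[KMX2] B. Kleiner, S. Müller and X. Xie, *Pansu pullback and exterior differentiation for Sobolev maps on Carnot groups*, arXiv:2007.06694.

[LT] F. Lo Biundo and F. Tripaldi, *Pansu pullback and spectral complexes*, arXiv:2603.22134.

[P] P. Pansu, *Métriques de Carnot–Carathéodory et quasiisométries des espaces symétriques de rang un*, Ann. of Math. 129 (1989), 1–60.

[R] Yu. G. Reshetnyak, *Space mappings with bounded distortion*, Transl. Math. Monogr. 73, Amer. Math. Soc., 1989.

[S] J. Scheuneman, *Affine structures on three-step nilpotent Lie algebras*, Proc. Amer. Math. Soc. 46 (1974), 451–454.

[V1] S. K. Vodopyanov, *Differentiability of maps of Carnot groups of Sobolev classes*, Sb. Math. 194 (2003), 857–877.

[V2] S. K. Vodopyanov, *Foundations of the theory of mappings with bounded distortion on Carnot groups*, Contemp. Math. 424 (2007), 303–344.

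[X] X. Xie, *Quasisymmetric homeomorphisms on reducible Carnot groups*, Pacific J. Math. 265 (2013), 113–122.
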